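\documentclass[aps,prb,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Breakdown of Many-Body Localization in Translationally Invariant Diamond Ladders with Flat Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interacting fermions on a diamond ladder have been proposed as a many-body localized system without disorder, in which particles frozen in the flat band scatter the mobile ones.
We show analytically that these scatterers always have a critical energy at which their transfer matrices commute.
Up to an explicit coupling threshold, which the previously simulated sparse ladder meets exactly, this rules out a logarithmic light cone, and hence full many-body localization, for every configuration of the flat band.
In the same range, entanglement grows from suitable product states as a power of time for typical configurations, and any localization length must diverge at least as an inverse power of the density of mobile particles.
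Above the threshold, however strong the interaction, the logarithmic light cone fails at an explicit filling of the flat band.
All results hold for the infinite, fully interacting system.
\end{abstract}
\maketitle

\section{Introduction}

Many-body localization (MBL) is the survival of Anderson localization in an interacting system \cite{Basko,Review}.
A fully localized chain has a complete set of quasilocal integrals of motion, or l-bits \cite{Serbyn,Huse}.
They confine information to a logarithmic light cone and let entanglement grow at most logarithmically in time \cite{Kim,NR}.
Rigorous work has concentrated on chains with continuously distributed quenched disorder \cite{Imbrie,DGHP,DHH,EK}.

Whether the same behavior can arise without disorder has long been debated \cite{DRH14,Smith}, and flat bands (FBs) are a natural candidate.
Daumann, Steinigeweg and Dahm \cite{DSD} simulated spinless fermions on finite diamond ladders and concluded that they show MBL.
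Their evidence included a violation of the eigenstate thermalization hypothesis (ETH), memory of the initial state, and entanglement growth consistent with a logarithm.
Danieli, Andreanov and Flach \cite{DAF} observed that the FB occupations are conserved and act as discrete disorder for the other particles.
In closely related ladders they found numerical signs of an MBL transition at strong interaction.
The ladder has since served as the localized starting point for studies of weakly dispersive bands \cite{DD}.
To our knowledge, localization of the mobile particles in the infinite system has not been tested analytically.

Here we carry out such a test and find that full MBL fails.
For a range of couplings that includes the sparse system of Ref.~\cite{DSD}, no FB configuration has a logarithmic light cone (Theorem~\ref{th:cone}).
We also bound the localization length from below at positive density of mobile particles (Theorem~\ref{th:density}) and prove power-law growth of the entanglement entropy (Theorem~\ref{th:ee}).
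For all remaining couplings, the logarithmic light cone fails at one FB filling.

The mechanism is a critical energy of the type known from the random dimer model \cite{DWP} and its polymer generalizations \cite{JSS}.
Parabolic and hyperbolic critical energies have been studied in other single-particle models \cite{DKS,DMSS}.
We use the resolvent method of Ref.~\cite{DT}, and single-particle transport has been used before to bound light cones of free fermions from below \cite{DLLY}.
That a critical energy can destabilize MBL was argued heuristically in Ref.~\cite{NP}.
What is new here is that the diamond ladder always has such an energy, and that its consequences can be proved in the presence of the interaction.

\section{Model}

Each unit cell $i$ has three orbitals $a$, $b$, $c$. The Hamiltonian of Ref.~\cite{DSD} with an exact FB and $t_1=1$ is
\begin{align}
H={}&-\sum_i\left[(c^\dagger_{ia}+c^\dagger_{ic})(c_{ib}+c_{i+1,b})+t_2\,c^\dagger_{ia}c_{ic}+\text{h.c.}\right]\nonumber\\
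&+V\sum_i\left[(n_{ia}+n_{ic})(n_{ib}+n_{i+1,b})+n_{ia}n_{ic}\right],\qquad V\neq0 .
\end{align}
Let $f_i$ be the occupation of the FB orbital $(c_{ia}-c_{ic})/\sqrt2$.
The mobile fermions are $d_{2i}=c_{ib}$ and $d_{2i+1}=(c_{ia}+c_{ic})/\sqrt2$, with $n_x=d_x^\dagger d_x$.
Since $n_{ia}+n_{ic}=n_{2i+1}+f_i$ and $n_{ia}n_{ic}=n_{2i+1}f_i$, we have $H=t_2\sum_if_i+H_f$ with
\begin{gather}
H_f=\sum_x\left[-\sqrt2\,(d_x^\dagger d_{x+1}+\text{h.c.})+w_xn_x+Vn_xn_{x+1}\right],\\
w_{2i}=V(f_{i-1}+f_i),\qquad w_{2i+1}=-t_2+Vf_i .
\end{gather}
Every $f_i$ is conserved \cite{DAF}.
This already accounts for the violation of the ETH and for memory of the initial state, but it does not determine whether the $d$ fermions are localized.

We call a sequence $f\in\{0,1\}^{\mathbb Z}$ a sector.
A sector drawn at filling $p\in(0,1)$ has independent $f_i$ with mean $p$.
We write $h$ for $H_f$ restricted to one mobile particle, and $\delta_x$ for the state with that particle at site $x$.
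The behavior of the ladder is governed by
\begin{equation}
\kappa=|V|\left(|2t_2+V|+3|V|\right).
\end{equation}
Reference~\cite{DSD} mainly uses $V=1$ and a half-filled FB.
Its sparse system has $t_2=-3$, so that $\kappa=8$, and its dense system has $t_2=3$, so that $\kappa=10$.
For $t_2=-3$, all $0<V<1$ give $\kappa<8$.

We probe localization with $K_x(t)=[n_0(t),n_x]$, which is a commutator of densities of the original ladder.
A sector has a \emph{logarithmic light cone} if there are finite constants $B,q,\xi$ such that
\begin{equation}
\|K_x(t)\|\le B\,(t+|x|)^q\,e^{-|x|/\xi}\qquad(t\ge0,\ x\ne0).
\label{eq:llc}
\end{equation}
The constants may depend on the sector.
If a Hamiltonian is a sum of l-bit terms whose tails decay exponentially in operator norm, then Eq.~(\ref{eq:llc}) holds with $q=1$. If the decay holds on average over the disorder, the bound holds on average \cite{Kim,NR}.
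A violation of Eq.~(\ref{eq:llc}) therefore excludes full MBL.
Periodic sectors violate it trivially, but they are exponentially rare.

Below, $C$ denotes positive constants that may change from line to line.
They depend only on $V$ and $t_2$, and on $p$ when the sector is random.

\section{Critical Energies}
\label{sec:crit}

We begin with the motion of one mobile particle through a given FB background.
For $f=0,1$ put $X_f=E-2Vf$ and $Y_f=E+t_2-Vf$. For a wave function $\psi$ define
\begin{equation}
\pi_i^+=-\sqrt2\,\psi_{2i+1}-\tfrac12X_{f_i}\psi_{2i},\qquad
\pi_i^-=\sqrt2\,\psi_{2i-1}+\tfrac12X_{f_{i-1}}\psi_{2i}.
\label{eq:pi}
\end{equation}
Then $[(h-E)\psi]_{2i}=\pi_i^+-\pi_i^-$, so a solution has a single value $\pi_i$.
The equation at site $2i+1$ is $Y_{f_i}\psi_{2i+1}=-\sqrt2(\psi_{2i}+\psi_{2i+2})$. It gives
\begin{equation}
\binom{\psi_{2i+2}}{\pi^-_{i+1}}=T_{f_i}\binom{\psi_{2i}}{\pi^+_i},\qquad
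T_f=\begin{pmatrix}\tau_f&\beta_f\\ \gamma_f&\tau_f\end{pmatrix},
\end{equation}
where
\begin{equation}
\tau_f=\frac{X_fY_f}4-1,\qquad\beta_f=\frac{Y_f}2,\qquad\gamma_f=\frac{X_f(X_fY_f-8)}8,\qquad\det T_f=1 .
\end{equation}
The diagonal entries agree because each cell is mirror symmetric.
As a result $[T_0,T_1]=D\,\mathrm{diag}(1,-1)$, and commutativity is the single condition $D=0$, where
\begin{equation}
D=\beta_0\gamma_1-\beta_1\gamma_0=-\frac V4\left[(E-V)(E+t_2)(E+t_2-V)-2(E+2t_2)\right].
\label{eq:D}
\end{equation}

Let $m=-t_2-V/2$ and $\sigma_f=1-2f$.
The diagonal entries of $h-V$ are $-V(\sigma_{f_{i-1}}+\sigma_{f_i})/2$ and $m-V\sigma_{f_i}/2$.
They are unchanged when $V\to-V$ and $f\to1-f$ at fixed $m$.
In addition, the map $\psi_x\to(-1)^x\psi_x$ turns $h-V$ into minus the same operator with $m$ and $V\sigma_f$ reversed.
Neither operation affects the single-particle properties used below.
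We may therefore assume $V>0$ and $m\ge0$, exchanging the labels $f=0,1$ if necessary. With $e=E-V$,
\begin{equation}
X_f=e+\sigma_fV,\qquad Y_f=e-m+\sigma_fV/2,\qquad\kappa=V(2m+3V).
\end{equation}

\begin{lemma}\label{lem:crit}
There is a real energy $E_c$ at which $T_0$ and $T_1$ commute and have the following form.

(a) If $\kappa<8$, they have common eigenvectors $(1,\pm\ii z)$ with $z>0$, and nonreal eigenvalues $e^{\pm\ii\vartheta_f}$.

(b) If $\kappa=8$, then $T_f=s_f\left(\begin{smallmatrix}1&r_f\\0&1\end{smallmatrix}\right)$, with $s_0=-1$, $s_1=1$, $r_0=(2m+V)/4$ and $r_1=-(2m+3V)/4$.

(c) If $\kappa>8$, they have common eigenvectors $(1,\pm z)$ with $z>0$. The eigenvalues are $-e^{\pm\lambda_0}$ for $T_0$ and $e^{\mp\lambda_1}$ for $T_1$, where $\lambda_f=\operatorname{arcosh}|\tau_f|>0$.
\end{lemma}

\begin{proof}
For $e<\min(V,m+V/2)$, both $X_1$ and $Y_1$ are negative and $X_1Y_1$ decreases with $e$.
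Let $e_*$ be the point of this range where $X_1Y_1=8$, so that $\gamma_1=0$ there.
At $e=-V$ we have $X_0=\gamma_0=0$ and $X_1Y_1=\kappa$.
Hence $e_*+V$ has the sign of $\kappa-8$.

(a) On $(e_*,-V)$ all $X_f,Y_f$ are negative and $0<X_0Y_0<X_1Y_1<8$.
Thus $|\tau_f|<1$ and $\beta_f<0<\gamma_f$.
At the endpoints, $D(e_*)=-\beta_1\gamma_0>0$ and $D(-V)=\beta_0\gamma_1<0$, so $D$ vanishes in between.
At that point $z^2=-\gamma_f/\beta_f$ does not depend on $f$, and the eigenvalues are $\tau_f\pm\ii z\beta_f$.

(b) Evaluate $T_f$ at $e=e_*=-V$.

(c) Let $e_+=\min(e_*,m-V/2)$, which exceeds $-V$.
On $(-V,e_+)$ we have $X_0>0>Y_0$ and $X_1Y_1>8$.
Thus $\tau_0<-1$, $\tau_1>1$, and all $\beta_f,\gamma_f$ are negative.
Now $D(-V)=\beta_0\gamma_1>0$ and $D(e_+)=-\beta_1\gamma_0<0$, so $D$ again vanishes in between.
At that point $z^2=\gamma_f/\beta_f$ does not depend on $f$, and the eigenvalues are $\tau_f\pm z\beta_f=\tau_f\mp(\tau_f^2-1)^{1/2}$.
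\end{proof}

For the sparse system of Ref.~\cite{DSD}, $E_c=0$ and the extended solution can be checked by inspection.
Across an empty FB orbital take $\psi_{2i+1}=0$ and $\psi_{2i+2}=-\psi_{2i}$.
Across an occupied one take $\psi_{2i+1}=\psi_{2i}/\sqrt2$ and $\psi_{2i+2}=\psi_{2i}$.
This solves $h\psi=0$ in every sector, and it never decays.

In case (c), growth and decay balance at the filling
\begin{equation}
p_*=\frac{\lambda_0}{\lambda_0+\lambda_1}\in(0,1).
\end{equation}
For the dense system, Eq.~(\ref{eq:D}) gives $E_c\approx1.84$ and, in the original labels, $p_*\approx0.55$.

Let $M(R,\eta)\ge1$ be the largest norm of a product of the matrices $T_{f_i}$ over consecutive cells in $[-R,R]$, evaluated at energy $E_c+\ii\eta$.
We take $0<\eta\le\eta_0$, for any fixed $\eta_0$.

\begin{lemma}\label{lem:M}
(a) If $\kappa<8$, then $M\le Ce^{C\eta R}$ in every sector.

(b) If $\kappa=8$, then $M\le C\eta^{-1/2}e^{C\sqrt\eta R}$ in every sector.

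(c) If $\kappa>8$, then for almost every sector at filling $p_*$ and all large $R$ there is an $\eta$ with $M/\eta\le e^{C\sqrt{R\ln R}}$.
\end{lemma}

\begin{proof}
(a) In the common eigenbasis, each factor is a unitary matrix plus $O(\eta)$.

(b) After conjugation with $\mathrm{diag}(1,\sqrt\eta)$, each factor is $\pm1+O(\sqrt\eta)$.

(c) At $\eta=0$, a product is diagonal in a fixed basis, with entries of modulus $e^{\pm S}$.
Here $S=\sum_i[\lambda_0(1-f_i)-\lambda_1f_i]$ is a sum of bounded independent terms with mean zero.
By Hoeffding's inequality, a union bound over the $O(R^2)$ intervals and the Borel--Cantelli lemma, all these products have norm at most $M_0=e^{C\sqrt{R\ln R}}$ for large $R$.
Expanding a product in the $O(\eta)$ changes of its factors gives $M\le M_0e^{C\eta RM_0}$.
Choose $\eta=1/(RM_0)$.
\end{proof}

\section{Spreading of Density Perturbations}

We now turn these bounds into statements about the many-body dynamics.

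\begin{lemma}\label{lem:res}
For every sector, $R\geq1$ and $\eta$, there are a site $x$ in cell $R$ or $-R$ and a time $t\le(2/\eta)\ln(CM/\eta)$ such that
\begin{equation}
\|K_x(t)\delta_x\|\ge\frac{\eta\,e^{\eta t/2}}{CM}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=(h-E_c-\ii\eta)^{-1}\delta_0$.
Its variables (\ref{eq:pi}) obey $\pi_0^+-\pi_0^-=1$, so one of the vectors $(g_0,\pi_0^\pm)$ has norm at least $1/2$.
Away from the origin, $g$ solves the homogeneous equation.
A $2\times2$ matrix of determinant one has the same norm as its inverse.
Propagating to the corresponding side therefore gives $|g_x|\ge1/(CM)$ for a site $x$ in cell $R$ or $-R$.

With $A(t)=\langle\delta_x,e^{-\ii ht}\delta_0\rangle$ we have $g_x=\ii\int_0^\infty e^{\ii E_ct-\eta t}A(t)\,dt$.
Hence $|A(t)|\ge\eta e^{\eta t/2}/(CM)$ at some time $t$, and $|A|\le1$ gives the stated bound on $t$.
If $|A(t)|>1/2$, we move to an earlier time with $|A|=1/2$, which exists because $A(0)=0$. This costs at most a factor of two.

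On states with one mobile particle, $n_0(t)$ and $n_x$ are rank-one projections onto vectors with overlap of modulus $|A|$.
Thus $\|K_x(t)\delta_x\|=|A|(1-|A|^2)^{1/2}\ge|A|/2$.
\end{proof}

\begin{theorem}\label{th:cone}
For all large $R$ there are a site $x$ in cell $R$ or $-R$ and a time $t$ with the following properties.

(a) For $\kappa<8$ and every sector, $t\le CR\ln R$ and $\|K_x(t)\|\ge1/(CR)$.

(b) For $\kappa=8$ and every sector, $t\le CR^2\ln R$ and $\|K_x(t)\|\ge1/(CR^3)$.

(c) For $\kappa>8$ and almost every sector at filling $p_*$, $t\le e^{C\sqrt{R\ln R}}$ and $\|K_x(t)\|\ge e^{-C\sqrt{R\ln R}}$.

None of these sectors has a logarithmic light cone.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:M} and \ref{lem:res}, taking $\eta=1/R$ in (a), $\eta=1/R^2$ in (b), and the $\eta$ of Lemma~\ref{lem:M} in (c).
In each case $\|K_x(t)\|/(t+|x|)^q$ decays subexponentially in $R$ for every $q$, which contradicts Eq.~(\ref{eq:llc}).
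\end{proof}

The sector average of Eq.~(\ref{eq:llc}) fails as well.
Since $\|\partial_tK_x\|\le C$, a value $\|K_x(t)\|=\Gamma$ contributes at least $\Gamma^2/C$ to the time integral of $\|K_x\|$.
We can sum this integral over the four candidate sites and average over $f$. The result is still only subexponentially small in $R$.

\section{Scaling with Density}

The states used so far have a positive density of FB particles, but only one mobile particle.
We next show that the effect leaves a trace at positive mobile density.
Let $\langle\cdot\rangle_\rho$ be the state in which each site $x$ is occupied independently with probability $\rho$.
This is the stationary infinite-temperature state of $H_f$ at density $\rho$. The total filling of the ladder is $(p+2\rho)/3$.

\begin{theorem}\label{th:density}
Let $\theta=1$ if $\kappa<8$ and $\theta=1/2$ if $\kappa=8$.
For every sector, $0<\rho\le1/2$ and $R\ge1$, there are a site $x$ in cell $R$ or $-R$ and a time $t\le C[R+\ln(1/\rho)]/\rho$ such that
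\begin{equation}
\langle K_x(t)^\dagger K_x(t)\rangle_\rho\ge C^{-1}\rho^4\,e^{-C\rho^\theta R}.
\end{equation}
Consequently, if Eq.~(\ref{eq:llc}) holds with $\|K\|$ replaced by $\langle K^\dagger K\rangle_\rho^{1/2}$, then $\xi\ge\rho^{-\theta}/C$.
\end{theorem}

\begin{proof}
By the Lieb--Robinson bound \cite{LR,NSY}, $n_0(t)$ lies within $Ce^{vt-\ell}$ in norm of an even operator supported on $[-\ell,\ell]$. The velocity $v>0$ does not depend on $f$.

Apply Lemma~\ref{lem:res} with $\eta=4v\rho$ and write $K=K_x(t)$.
Then $\Gamma=\|K\delta_x\|\ge\Gamma_0e^{\eta t/2}$ with $\Gamma_0=\eta/(CM)$.
Choose $\ell=\lceil2R+1+vt+\ln(C/\Gamma_0)\rceil$.
Then $K$ lies within $\Gamma_0/4$ of an even operator $K'$ supported on $[-\ell,\ell]$.

Consider the occupation configurations $|\omega\rangle$ in which $x$ is the only occupied site of $[-\ell,\ell]$.
Their total probability is $\rho(1-\rho)^{2\ell}\ge\rho e^{-4\rho\ell}$.
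Each has $\|K'|\omega\rangle\|=\|K'\delta_x\|$, and hence $\|K|\omega\rangle\|\ge\Gamma/2$.
All other configurations contribute nonnegative terms, so
\begin{equation}
\langle K^\dagger K\rangle_\rho\ge C^{-1}\rho\,\Gamma_0^{2+4\rho}\,e^{(\eta-4v\rho)t}\,e^{-8\rho R}.
\end{equation}
The dependence on $t$ cancels by the choice of $\eta$.
Lemma~\ref{lem:M} gives $\Gamma_0\ge C^{-1}\rho^{3/2}e^{-C\rho^\theta R}$, and $\rho^{6\rho}$ is bounded below.
This proves the inequality and the bound on $t$.
The bound on $\xi$ follows by letting $R\to\infty$ at fixed $\rho$.
\end{proof}

Thus even in a thermal average, no localization length can be uniform in the density.

\section{Entanglement Entropy}

Finally, we consider the von Neumann entropy $S(t)$, in bits, for the cut between cells $-1$ and $0$.
With l-bits it grows at most logarithmically. The proof in Ref.~\cite{Kim} bounds the entangling power of the propagator, so it applies to every initial product state.
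One particle is not enough to contradict this bound, and we must control arbitrarily many interacting particles.

For $\kappa=8$, let $p_0=(2m+V)/(4m+4V)$ be the filling at which the mean of $r_f$ vanishes.
The sparse system has $p_0=3/7$, so its half-filled FB is covered by the following theorem.

\begin{theorem}\label{th:ee}
Suppose that $\kappa<8$ and $\nu>4$, or that $\kappa=8$, $p\ne p_0$ and $\nu>23/2$.
For almost every sector at filling $p$ and every large $N$, there is a state with $N$ mobile particles, all to the left of the cut, such that
\begin{equation}
S(0)=0,\qquad S(t_N)\ge N/4\quad\text{at some time }t_N\le N^\nu .
\end{equation}
In particular, $S(t_N)\ge t_N^{1/\nu}/4$.
\end{theorem}

We will send a train of wave packets through the cut.
The packets share one velocity and never touch, so the interaction has no effect on them.

A solution of $hu=Eu$ at real $E$ carries the constant current $j=2\sqrt2\,\mathrm{Im}(\bar u_xu_{x+1})$.
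Fix $E$, $j>0$, a large integer $W$ and a reference function with $|u^0_x|\le C$.
A window $I$ of $2W$ consecutive sites is \emph{$\epsilon$-regular} if some solution $u$ with energy $E$ and current $j$ satisfies
\begin{equation}
\max_I|u-u^0|\le\epsilon,\qquad
\Big|\sum_{x\in I'}(|u_x|^2-1)\Big|\le\epsilon W,\qquad
\Big|\sum_{x\in I'}u_x^2\Big|\le\epsilon W
\label{eq:reg}
\end{equation}
for all subintervals $I'\subset I$.
The second condition says that the density is uniform on average, and the third that backscattering is weak.
The next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:reg}
Under the hypotheses of Theorem~\ref{th:ee}, for almost every sector and all large $W$, one can choose $E$, $j$ and $u^0$ so that all windows in $[-W^3,W^3]$ are $\epsilon$-regular.
For $\kappa<8$, $j$ is a constant and $\epsilon=CW^{-1/2}\sqrt{\ln W}$.
For $\kappa=8$, $j\propto W^{-3/4}$ and $\epsilon=CW^{-1/4}\sqrt{\ln W}$.
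\end{lemma}

Fix a smooth real function $\chi$ supported in $(0,1)$ with $\int\chi^2=1$.

\begin{lemma}\label{lem:packet}
Let $I=(x_0,x_0+2W]$ be $\epsilon$-regular, with $1/W\le\epsilon\le1/2$.
For $0\le t\le W/j$ put $\zeta_x(t)=W^{-1/2}\chi\big((x-x_0-jt)/W\big)\,u^0_x$.
Then $\|\zeta\|=1+O(\epsilon)$. Moreover, there is a smooth family $\psi(t)$ such that $\psi$ and $\mathcal R=\ii\partial_t\psi-(h-E)\psi$ are supported in $I$, and
\begin{equation}
\|\psi-\zeta\|\le C\epsilon,\qquad\|\mathcal R\|\le C\epsilon j/W .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:ee}]
Take $W=\lceil N^\alpha\rceil$, with $\alpha>3$ if $\kappa<8$ and $\alpha>6$ if $\kappa=8$.
By Lemma~\ref{lem:reg}, $N^{3/2}\epsilon\to0$.
For $a=1,\dots,2N$ define the packets
\begin{equation}
\zeta^a_x(t)=W^{-1/2}\chi\Big(\frac{x+3aW-jt}{W}\Big)u^0_x .
\end{equation}
Let $\Phi(t)$ be the normalized Slater determinant of the $N$ orbitals $\zeta^a+\zeta^{a+N}$, $a\le N$.
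The initial state is $\Phi(0)$, which has no mobile particle to the right of the cut.

Set $t_N=3NW/j$.
This is of order $N^{1+\alpha}$ for $\kappa<8$ and $N^{1+7\alpha/4}$ for $\kappa=8$.
It is therefore below $N^\nu$ if $\alpha$ is close enough to its lower limit.

We measure distances between unit vectors up to a phase, and use the following fact.
Let $\phi_a$ and $\phi_a'$ be unit orbitals at distance $O(\epsilon)$, with supports that are disjoint for different $a$.
Their determinants have an overlap of modulus $\prod_a|\langle\phi_a,\phi'_a\rangle|\ge1-CN\epsilon^2$, so they are at distance $O(\sqrt N\epsilon)$.

\emph{One step.}
Divide $[0,t_N]$ into $3N$ steps of duration $W/j$.
During step $l=0,\dots,3N-1$, packet $a$ stays in the window $\big((l-3a)W,(l-3a+2)W\big]$.
These windows are separated by $W$ sites.
Lemma~\ref{lem:packet} supplies a function $\psi^a$ in each of them.
For $a\le N$ let $\phi_a=\psi^a+\psi^{a+N}$, and let $\mathcal R_a$ be its residual.

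Put $\hat\phi_a=y_a(t)\phi_a$, where $\ii\dot y_a=-y_a\langle\phi_a,\mathcal R_a\rangle/\|\phi_a\|^2$ and initially $y_a=1/\|\phi_a\|$.
The residual $\hat{\mathcal R}_a$ of $\hat\phi_a$ is the component of $y_a\mathcal R_a$ orthogonal to $\phi_a$.
Hence $\hat\phi_a$ stays normalized and $\|\hat{\mathcal R}_a\|\le C\epsilon j/W$.

Let $\Psi$ be the determinant of the $\hat\phi_a$.
Different orbitals never occupy adjacent sites, and each orbital holds one particle. Therefore $n_xn_{x+1}\Psi=0$ for all $x$.
It follows that $[\ii\partial_t-(H_f-NE)]\Psi$ is a sum of $N$ determinants, in each of which one $\hat\phi_a$ is replaced by $\hat{\mathcal R}_a$.
They are mutually orthogonal, so the sum has norm at most $C\sqrt N\epsilon j/W$.
By Duhamel's formula, $\Psi$ follows the exact interacting evolution over the step up to an error $C\sqrt N\epsilon$.
At both ends of the step, $\Psi$ is within $C\sqrt N\epsilon$ of $\Phi$.

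\emph{Final state.}
Summing over the steps, $e^{-\ii H_ft_N}\Phi(0)$ is within $CN^{3/2}\epsilon$ of $\Phi(t_N)$.
At time $t_N$ the packets with $a\le N$ lie to the right of the cut, and the others lie to the left.
Normalizing each packet separately changes $\Phi(t_N)$ by $O(\sqrt N\epsilon)$.
The result is a state with $Q=2^N$ equal Schmidt weights, whose overlap with the evolved state tends to one.

\emph{Entropy.}
Let $\Lambda_1\ge\Lambda_2\ge\dots$ be the Schmidt weights of the evolved state.
By von Neumann's trace inequality, the overlap is at most $Q^{-1/2}\sum_{k\le Q}\sqrt{\Lambda_k}$.
Fewer than $Q^{1/2}$ weights exceed $Q^{-1/2}$, and by the Cauchy--Schwarz inequality they contribute at most $Q^{-1/4}$.
The others contribute at most $\sqrt P$, where $P$ is their total weight.
Thus $P\to1$, and $S(t_N)\ge P\log_2Q^{1/2}\ge N/4$ for large $N$.
\end{proof}

The initial state depends on $N$ and on the sector, which is enough to contradict a bound that holds for all product states.
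The construction also shows that for $\kappa<8$, signals cross arbitrarily long distances at a fixed velocity with fidelity close to one.

\section{Conclusion}

We have shown that the disorder which the FB generates in the diamond ladder always has a critical energy.
For $\kappa\le8$, which includes the sparse system of Ref.~\cite{DSD}, no sector has a logarithmic light cone or a complete set of exponentially localized l-bits.
Entanglement can grow as a power of time, and a localization length at mobile density $\rho$ must be at least of order $1/\rho$, or $1/\sqrt\rho$ at $\kappa=8$.
For $\kappa>8$, the logarithmic light cone fails in almost every sector at the filling $p_*$.
There is thus no interaction strength at which the ladder is fully localized at all FB fillings.
The violation of the ETH found in Ref.~\cite{DSD} is not affected, since it follows from the conservation of the $f_i$.

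We have not proved thermalization or a nonzero conductivity at fixed $\rho>0$.
We have also not settled $\kappa>8$ away from $p_*$, which includes the dense system with an exactly half-filled FB.
The value $\kappa=8$ should not be read as a localization transition, because our results for $\kappa<8$ use only a root of Eq.~(\ref{eq:D}) with $|\tau_0|,|\tau_1|<1$.
At $t_2=0$, for example, $E=V-\sqrt2$ is such a root for all $\sqrt2<V<3\sqrt2$, where $\kappa>8$.

\section*{Appendix A: Regularity of Typical Sectors}

Here we prove Lemma~\ref{lem:reg}.
By the Azuma--Hoeffding inequality, a martingale with $O(W)$ bounded increments exceeds $C\sqrt{W\ln W}$ with probability at most $W^{-6}$, for a suitable $C$.
We use $O(W^4)$ such estimates.
By the Borel--Cantelli lemma, almost surely they all hold for large $W$.

Equation~(\ref{eq:pi}) gives
\begin{equation}
u_{2i+1}=-\frac{\pi_i+X_{f_i}u_{2i}/2}{\sqrt2},\qquad j=-2\,\mathrm{Im}(\bar u_{2i}\pi_i).
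\label{eq:uj}
\end{equation}
It suffices to treat sums over whole cells, since incomplete cells contribute $O(1)$.
At the end we multiply $u$ and $u^0$ by a constant, so that the mean density per site is one, and conjugate them if $j<0$.

\emph{Case $\kappa<8$.}
Take $E=E_c$ and let $u=u^0$ be the solution with $(u_0,\pi_0)=(1,\ii z)$.
Then $u_{2i+2}=e^{\ii\vartheta_{f_i}}u_{2i}$, $\pi_i=\ii zu_{2i}$ and $j=-2z$.
The contribution of cell $i$ to $\sum|u|^2$ is a function of $f_i$ alone, so this sum deviates from its mean by $O(\sqrt{W\ln W})$.

The contribution of cell $i$ to $\sum u^2$ is $F_{f_i}U_i$, where $U_i=u_{2i}^2$ and $F_f=1+(\ii z+X_f/2)^2/2$.
Consider the cells $i_0\le i<i_1$ and divide by the phase $U_{i_0}$.
Then $U_i$ depends only on $f_{i_0},\dots,f_{i-1}$, so replacing $F_{f_i}$ by its mean changes the sum by a martingale.
Let $\Omega$ be the mean of $e^{2\ii\vartheta_f}$. We have $\Omega\ne1$ because the eigenvalues are nonreal. Moreover,
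\begin{equation}
(1-\Omega)\sum_iU_i=U_{i_0}-U_{i_1}+\sum_i\big(e^{2\ii\vartheta_{f_i}}-\Omega\big)U_i ,
\end{equation}
and the last sum is also a martingale.
Hence $\sum u^2=O(\sqrt{W\ln W})$, which proves Eq.~(\ref{eq:reg}).

\emph{Case $\kappa=8$.}
At $E=E_c+\Delta$, Lemma~\ref{lem:crit}(b) and differentiation of $\gamma_f$ give
\begin{equation}
s_fT_f=\begin{pmatrix}1+O(\Delta)&r_f+O(\Delta)\\ \mu_f\Delta+O(\Delta^2)&1+O(\Delta)\end{pmatrix},\qquad\mu_f=1+\frac{V^2f}2 .
\end{equation}
Let $\langle r\rangle\ne0$ and $\langle\mu\rangle$ be the means over $f$.
Choose $k=W^{-3/4}$ and $\Delta=-k^2/(\langle r\rangle\langle\mu\rangle)$.
In the variables $\Theta_i=(u_{2i},\langle r\rangle\pi_i/k)$, the transfer matrix becomes $s_fe^{kJ}[1+k\Xi_f+O(k^2)]$, where
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Xi_f=\begin{pmatrix}0&r_f/\langle r\rangle-1\\1-\mu_f/\langle\mu\rangle&0\end{pmatrix}.
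\end{equation}
The matrix $\Xi_f$ has mean zero.
Define signs by $\varsigma_0=1$ and $\varsigma_{i+1}=s_{f_i}\varsigma_i$, and put $Z_i=\varsigma_ie^{-kiJ}\Theta_i$. Then
\begin{equation}
Z_{i+1}=\big[1+k\,e^{-kiJ}\,\Xi_{f_i}\,e^{kiJ}+O(k^2)\big]Z_i .
\end{equation}

For each window, define $u$ by $Z_{i_0}=(1,\ii)$ at the first cell $i_0$ that meets it.
By Eq.~(\ref{eq:uj}), $j=-2k/\langle r\rangle$, which is the same for all windows.
Stop the process when $|Z_i|$ first exceeds $2$.
Up to that point, the terms of first order in $k$ form $k$ times a martingale with bounded increments. Therefore
\begin{equation}
|Z_i-Z_{i_0}|\le C\big(k\sqrt{W\ln W}+k^2W\big)\le CW^{-1/4}\sqrt{\ln W}.
\end{equation}
For large $W$, the process is thus never stopped inside the window.

Now $e^{kiJ}(1,\ii)=e^{\ii ki}(1,\ii)$, $\pi_i=O(k)$ and $X_f=-2Vf+\Delta$.
By Eq.~(\ref{eq:uj}), $u$ is within $CW^{-1/4}\sqrt{\ln W}$ of the function
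\begin{equation}
u^0_{2i}=\varsigma_ie^{\ii ki},\qquad u^0_{2i+1}=\frac{Vf_i}{\sqrt2}\,u^0_{2i}.
\end{equation}
Cell $i$ contributes $\mu_{f_i}$ to $\sum|u^0|^2$ and $\mu_{f_i}e^{2\ii ki}$ to $\sum(u^0)^2$.
Replacing $\mu_{f_i}$ by $\langle\mu\rangle$ changes either sum by $O(\sqrt{W\ln W})$.
Finally, $\sum_ie^{2\ii ki}=O(1/k)=O(W^{3/4})$.
This proves Eq.~(\ref{eq:reg}) with the stated $\epsilon$.

\section*{Appendix B: Construction of a Moving Wave Packet}

Here we prove Lemma~\ref{lem:packet} by adding a corrector, as in homogenization theory.
Let $u$ be the solution in Eq.~(\ref{eq:reg}). For $g$ supported in $I$, define
\begin{equation}
(Gg)_x=\frac{\ii}{j}\sum_{y<x}\big(u_x\bar u_y-\bar u_xu_y\big)g_y .
\end{equation}
The kernel solves the homogeneous equation in $x$. It vanishes at $x=y$ and equals $-1/\sqrt2$ at $x=y+1$.
Hence $(h-E)Gg=g$.
If $g$ is orthogonal to $u$ and $\bar u$, then $Gg$ is supported in $I$.
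Let $\Pi$ be the orthogonal projection onto such vectors in $\ell^2(I)$.

For a smooth profile $\varphi$ supported in $(0,2)$, write $\varphi_x=\varphi((x-x_0)/W)$, and use the same notation for its derivative $\varphi'$.
Summation by parts and Eq.~(\ref{eq:reg}) give, uniformly in $x$,
\begin{equation}
\frac1W\sum_{y<x}\varphi'_y|u_y|^2=\varphi_x+O(\epsilon),\qquad
\frac1W\sum_{y<x}\varphi'_yu_y^2=O(\epsilon).
\label{eq:sbp}
\end{equation}
The constants depend only on the $C^2$ norm of $\varphi$.

Put $g^\varphi_x=-\ii(j/W)\varphi'_xu_x$.
By Eq.~(\ref{eq:sbp}), $Gg^\varphi=\varphi u+O(\epsilon)$ on $I$, and the overlaps of $g^\varphi$ with $u$ and $\bar u$ are $O(\epsilon j)$.
The Gram matrix of $u$ and $\bar u$ on $I$ has eigenvalues at least $2W(1-\epsilon)\ge W$.
Thus $(1-\Pi)g^\varphi=O(\epsilon j/W)$ pointwise.
Applying $G$ increases a pointwise bound on $I$ by at most a factor $CW/j$. We conclude that, pointwise on $I$,
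\begin{equation}
G\Pi g^\varphi=\varphi u+O(\epsilon),\qquad(1-\Pi)g^\varphi=O(\epsilon j/W).
\label{eq:corr}
\end{equation}

Now take $\varphi=\chi(\,\cdot-jt/W)$, and set
\begin{equation}
\psi^0=W^{-1/2}\varphi u,\qquad\psi=G\Pi\,\ii\partial_t\psi^0=W^{-1/2}G\Pi g^\varphi .
\end{equation}
Equation~(\ref{eq:corr}) gives $\|\psi-\psi^0\|\le C\epsilon$.
Equation~(\ref{eq:reg}) gives $\|\psi^0-\zeta\|\le C\epsilon$ and, after summation by parts, $\|\psi^0\|=1+O(\epsilon)$.

The operator $G\Pi$ does not depend on time, so a time derivative replaces $\varphi$ by $-(j/W)\varphi'$.
Applying Eq.~(\ref{eq:corr}) to the profile $\varphi'$ gives $\|\partial_t(\psi-\psi^0)\|\le C\epsilon j/W$.
Since $(h-E)\psi=\Pi\,\ii\partial_t\psi^0$, the residual is
\begin{equation}
\mathcal R=\ii\partial_t(\psi-\psi^0)+(1-\Pi)\,\ii\partial_t\psi^0 .
\end{equation}
Both terms are supported in $I$ and have norm at most $C\epsilon j/W$. This completes the proof.

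\end{document}
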